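\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
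\newcommand{\cU}{\mathcal{U}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title{Elementary positivity of Delta and Theta operator expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Xi G=M\Delta_{e_1}\Pi\,G[X/M]$, where $M=(1-q)(1-t)$. Iraci and Romero expanded $\Delta_{m_\gamma}\Xi e_\lambda$ in the elementary basis at $t=1$. They conjectured that, with $t$ unspecialized, it becomes $e$-positive under the substitution $q=1+u$. We prove this. More generally, we show that $\Delta_F\Xi G$ has $e$-coefficients in $\N[u,t]$ whenever $F$ is monomial positive and $G$ is a sum of ribbon Schur functions. The proof counts vector bundles on the projective line over a finite field. The conjecture for an arbitrary Schur positive $G$ remains open.
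\end{abstract}

\maketitle

\section{Introduction}

The Delta operators $\Delta_F$ of \cite{BGHT} and the Theta operators $\Theta_G$ of \cite{DIV} are built from the modified Macdonald polynomials. Their definitions, recalled in Section~\ref{sec:sym}, involve rational functions in $q$ and $t$. Yet on simple inputs they tend to return polynomials with strong positivity properties.

Such properties are usually deduced from an expansion into LLT polynomials. The shuffle theorem \cite{CM18} gives one for $\nabla e_n$, and the Delta theorem \cite{DM,BHMPS} gives one for $\Delta_{e_k}e_n$. Vertical strip LLT polynomials become $e$-positive when $q=1+u$, by D'Adderio \cite{DA}; an explicit expansion was found by Alexandersson and Sulzgruber \cite{AS}. So the same positivity holds for $\nabla e_n$ and $\Delta_{e_k}e_n$. Qiu and Zhang \cite{QZ} recently obtained it in this way for $\pm\nabla^r m_\mu$.

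Iraci and Romero \cite{IR} studied the much larger family $\Delta_F\Xi G$. Their first main theorem is the expansion
\begin{equation}\label{eq:IR}
\Delta_{m_\gamma}\Xi e_\lambda\big|_{t=1}=\sum_{p\in\PF^\gamma_\lambda}q^{\area(p)}e_{\eta(p)}
\end{equation}
over $\gamma$-parking functions of content $\lambda$, and their second is an analogue for $\Xi s_\lambda$. They proposed that positivity survives without the specialization.

\begin{conjecture}[{\cite[Conjecture 13.1]{IR}}]\label{conj}
For $F$ monomial positive and $G$ Schur positive, and in particular for $G$ $e$-positive, the $e$-coefficients of $\Delta_F\Xi G|_{q=1+u}$ lie in $\N[u,t]$.
\end{conjecture}

Since then, the specialization $t=1$ has been studied further through the super nabla operator \cite{BHIR}, tiered trees \cite{CI}, and Macdonald cumulants \cite{HT}. The recent work on the Theta conjecture \cite{DIIP,II,BGLQZ} concerns the particular expressions $\Theta_{e_k}\Theta_{e_l}\nabla e_{n-k-l}$. To our knowledge, Conjecture~\ref{conj} was known only in cases where an LLT expansion is available, and it was open both for $\Delta_{m_\gamma}e_n$ and for $\Xi e_\lambda$.

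Our main result keeps both parameters. Call $G$ \emph{ribbon positive} if it is a sum of ribbon Schur functions. This class is closed under products and under $\omega$. It contains every $e_\lambda$, every $h_\lambda$ and every hook Schur function.

\begin{theorem}\label{thm:main}
Let $F$ be monomial positive, and let $G$ be ribbon positive of degree $n\geq1$. Then
\[
\Delta_F\,\Xi\,G\,\Big|_{q=1+u}\in\sum_{\eta\vdash n}\N[u,t]\,e_\eta .
\]
The same holds with $\Delta'_F$ in place of $\Delta_F$.
\end{theorem}

As a consequence, the objects in \eqref{eq:IR} also enumerate the unspecialized symmetric function. This is \cite[Conjecture 13.2]{IR}.

\begin{corollary}\label{cor:tstat}
For all $\gamma$ and all nonempty $\lambda$ there is an $\N$-valued statistic $\mathsf{tstat}$ such that
\[
\Delta_{m_\gamma}\Xi e_\lambda\big|_{q=1+u}=\sum_{p\in\PF^\gamma_\lambda}\sum_{A}u^{\#A}\,t^{\mathsf{tstat}(p,A)}e_{\eta(p)},
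\]
where $A$ runs over the subsets of the area cells of $p$.
\end{corollary}

We do not prove Conjecture~\ref{conj} for every Schur positive $G$. The first case not covered is $G=s_{22}$. Section~\ref{sec:end} has a partial result for general $G$.

Our starting point is Mellit's count of vector bundles with a nilpotent endomorphism \cite{Me}, which Carlsson and Mellit \cite{CM20} used to study $\nabla$. Each ingredient of $\Delta_F\Xi G$ is placed at its own points of $\mathbb P^1$: the variables $X$ at $0$, the operator $M\Delta_{e_1}\Pi$ at $1$, the function $G$ at $\infty$, and $F$ elsewhere. The weight at $1$ has signs, but it depends only on the rank of a matrix. This allows us to expand it along any flag and then move it to $0$. What remains is a sum of averages over spaces of nilpotent matrices, and these are $e$-positive by a short recursion.

\section{Combinatorial definitions}\label{sec:def}

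Let $\F$ be a field with $q$ elements, and put $u=q-1$. We write $\chi(\cdot)$ for an indicator and $\E$ for a uniform average.

Our counts depend on $\F$ and on discrete data which make sense over every field. We call a count \emph{positive} if it is the value of a polynomial in $\N[u]$ that depends only on the discrete data. A symmetric function is \emph{$e$-positive} if its $e$-coefficients are positive. Negative powers of $q$ are not allowed. They cannot be cleared afterwards either, as $q(1-u+u^2)=1+u^3$ shows, so we will keep track of all powers of $q$.

\subsection{Pairs of flags}

Let $S$ and $W$ be complete flags in an $n$-dimensional space $V$. Their \emph{relative position} is the array of numbers $\dim(S_j\cap W_a)$. They have a \emph{common basis} $b_1,\dots,b_n$, meaning that $W_a=\langle b_1,\dots,b_a\rangle$ and that each $S_j$ is spanned by some of the $b_l$.

\begin{lemma}\label{lem:insert}
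Let $p\le i$, let $S_g\subseteq W_{i-1}$, and let $y=b_i+\sum_{l<i}x_lb_l$. Let $W'$ be the flag of the ordered basis $b_1,\dots,b_{p-1},y,b_p,\dots,b_{i-1},b_{i+1},\dots,b_n$. Then the relative position of $(S,W')$ is determined, by a rule independent of $\F$, by that of $(S,W)$ and by the set
\[
\{l<i \mid x_l\ne0,\ b_l\notin W_{p-1}+S_g\}.
\]
\end{lemma}

\begin{proof}
The only new steps are $W'_a=W_{a-1}+\langle y\rangle$ with $p\le a<i$. For these,
\[
\dim(S_j\cap W'_a)=\dim(S_j\cap W_{a-1})+\chi(y\in W_{a-1}+S_j).
\]
The space $W_{a-1}+S_j$ is spanned by basis vectors. If it contains $b_i$, then $j>g$, so it contains $W_{p-1}+S_g$.
\end{proof}

\subsection{Boards}

For a scalar $x$, or a linear map $x$ between two lines, put $\eps(x)=1$ if $x=0$ and $\eps(x)=-1/u$ otherwise. For uniform $x$ we have
\begin{equation}\label{eq:eps}
\E[\eps(x)]=0,\qquad \E[\eps(x)^2]=1/u .
\end{equation}

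\begin{definition}
A \emph{board} $(S,W,g,J)$ consists of two complete flags in $V$, integers $0=g_1\le\dots\le g_n$ with $S_{g_a}\subseteq W_{a-1}$, and a set of \emph{marks} $J\subseteq\{a\ge2\mid g_a>g_{a-1}\}$. Its space of matrices is
\[
\fa=\{\theta\in\operatorname{End}V\mid\theta W_a\subseteq S_{g_a}\text{ for all }a\}.
\]
For $\theta\in\fa$, we let $\eps_J(\theta)$ be the product, over $a\in J$, of the values of $\eps$ on the induced maps $W_a/W_{a-1}\to S_{g_a}/S_{g_a-1}$.
\end{definition}

Every $\theta\in\fa$ is nilpotent and kills $W_1$. The discrete data of a board are $g$, $J$ and the relative position of the two flags.

\subsection{Bundles with a flag}\label{sub:bundles}

Let $z$ be the coordinate on $\mathbb P^1$ over $\F$. We write $E_x$ and $\theta_x$ for the fibers at $x$ of a vector bundle $E$ and of a map $\theta$. Every bundle is a sum of line bundles, and we write $E\le0$ if they all have degree at most $0$. Given a flag $\Phi_1\subseteq\dots\subseteq\Phi_n=E_\infty$, the splitting can be chosen so that each $\Phi_a$ is spanned by summands. The \emph{position} of a summand is the first $a$ for which it lies in $\Phi_a$.

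\begin{definition}
A summand of degree $d$ and position $a$ has \emph{height} $nd-a$.
\end{definition}

A flag-preserving map from a summand of height $\tau$ to one of height $\sigma$ is a polynomial in $z$ of degree at most $(\sigma-\tau)/n$. Such maps never lower the height, so the filtration by height does not depend on the splitting. We call a map \emph{strict} if it sends step $a$ of the flag into step $a-1$ for every $a$. Strict maps are the polynomials of degree less than $(\sigma-\tau)/n$.

\section{Symmetric function preliminaries}\label{sec:sym}

We use plethystic notation and the modified Macdonald polynomials $\Ht_\mu$ as in \cite{Hag}. With $a,l,a',l'$ the arm, leg, coarm and coleg of a cell, set $M=(1-q)(1-t)$ and
\[
B_\mu=\sum_{c\in\mu}q^{a'}t^{l'},\qquad
\Pi_\mu=\prod_{c\in\mu/(1)}(1-q^{a'}t^{l'}),\qquad
w_\mu=\prod_{c\in\mu}(q^a-t^{l+1})(t^l-q^{a+1}).
\]
The operators $\Delta_F$, $\Delta'_F$ and $\Pi$ multiply $\Ht_\mu$ by $F[B_\mu]$, $F[B_\mu-1]$ and $\Pi_\mu$. Writing $G^*=G[X/M]$, we have $\Theta_G=\Pi G^*\Pi^{-1}$ and $\Xi G=M\Delta_{e_1}\Pi G^*$. For $G$ of degree $n$, the Macdonald expansion of $G^*$ \cite[Section 4]{IR} gives
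\begin{equation}\label{eq:mac}
\Delta'_F\Xi G=\sum_{\mu\vdash n}\frac{MB_\mu\Pi_\mu}{w_\mu}\,F[B_\mu-1]\,\langle\Ht_\mu,\omega G\rangle\,\Ht_\mu .
\end{equation}
We need the classical evaluations
\begin{equation}\label{eq:evals}
\begin{gathered}
\Ht_\mu[M]=MB_\mu\Pi_\mu,\qquad
\Ht_\mu[1-y]=\prod_{c\in\mu}(1-yq^{a'}t^{l'}),\\
\langle\Ht_\mu,s_{(n-j,1^j)}\rangle=e_j[B_\mu-1].
\end{gathered}
\end{equation}

For a composition $\alpha\vDash n$, let $\Sigma(\alpha)\subseteq\{1,\dots,n-1\}$ be its set of partial sums. The ribbon Schur functions $r_D$ are determined by $h_\alpha=\sum_{D\subseteq\Sigma(\alpha)}r_D$, and $\omega$ permutes them.

For a nilpotent endomorphism $\theta$ of $V$, define
\[
H(\theta)=\sum_{0=V_0\subseteq V_1\subseteq\cdots}\ \prod_{c\ge1}x_c^{\dim V_c/V_{c-1}},
\]
where the sum is over chains of $\theta$-stable subspaces that end in $V$. It is classical that $H(\theta)=\Ht_\nu[X;q,0]$, where $\nu'$ is the Jordan type of $\theta$ \cite[Section 2]{Me}. With $n=\dim V$ and $k=\dim\ker\theta$, equation \eqref{eq:evals} gives
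\begin{equation}\label{eq:Hevals}
H(\theta)[1-y]=(y;q)_k,\qquad
\langle H(\theta),s_{(n-j,1^j)}\rangle=q^{\binom{j+1}2}\qbinom{k-1}{j},
\end{equation}
where $(y;q)_k=(1-y)(1-yq)\cdots(1-yq^{k-1})$.

The following is the one deep result that we use.

\begin{theorem}[Mellit \cite{Me}; see also {\cite[Section 5.1]{CM20}}]\label{thm:mellit}
Let $p_1,\dots,p_m$ be distinct rational points of $\mathbb P^1$. Then, as power series in $t$,
\[
\sum_{E}\frac{t^{-\deg E}}{|\Aut E|}\sum_{\theta}\prod_{i=1}^mH(\theta_{p_i})[X_i]
=(-1)^n\sum_{\mu\vdash n}\frac1{w_\mu}\prod_{i=1}^m\Ht_\mu[X_i].
\]
Here $E$ runs over the isomorphism classes of bundles $E\le0$ of rank $n$, and $\theta$ runs over the nilpotent endomorphisms of $E$.
\end{theorem}

\section{Preliminary manipulations and specializations}

We first evaluate one alphabet of Theorem~\ref{thm:mellit} at $M$. For a nilpotent endomorphism $\theta$ of an $n$-dimensional space, put
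\[
C(\theta)=(-1)^{n-1}(q;q)_{\dim\ker\theta-1}.
\]

\begin{proposition}\label{prop:section}
If the points $p_i$ are different from $1$, then
\[
\sum_{\mu\vdash n}\frac{MB_\mu\Pi_\mu}{w_\mu}\prod_i\Ht_\mu[X_i]
=\sum_{(E,v)}\frac{t^{-\deg E}}{|\Aut(E,v)|}\sum_{\theta v=0}C(\theta_1)\prod_iH(\theta_{p_i})[X_i].
\]
Here $E\le0$ has rank $n$, $v$ is a nonzero global section of $E$, and $\theta$ is nilpotent.
\end{proposition}

\begin{proof}
Add the point $1$, with the alphabet $M=(1-q)+t(q-1)$. By the definition of $H$, its weight is
\[
\sum_{U'}H(\theta|U')[1-q]\cdot t^{\dim E_1/U'}H(\theta|E_1/U')[q-1],
\]
summed over the stable subspaces $U'\subseteq E_1$. Let $\widetilde E$ be the kernel of $E\to E_1/U'$, and let $V=\widetilde E_1$. The total power of $t$ is $t^{-\deg\widetilde E}$, and the weights at the points $p_i$ are unchanged.

Multiplication by $z-1$ identifies $E_1/U'$ with a stable subspace $U\subseteq V$, and $V/U\cong U'$. The pair $(\widetilde E,U)$ determines $(E,U')$. We have $E\le0$ exactly when no nonzero section of $\widetilde E$ has its value in $U$. This says that $\widetilde E\le0$ and that $U$ meets the subspace $\Gamma(\widetilde E)\subseteq V$ of global sections trivially. So we may sum over $\widetilde E\le0$ instead, with the weight
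\[
\Omega=\sum_{U\cap\Gamma(\widetilde E)=0}H(\theta|U)[q-1]\;H(\theta|V/U)[1-q].
\]

By \eqref{eq:Hevals}, $H(\theta|U)[q-1]$ is the number of vectors $x$ that generate $U$ under $\theta$. Without the condition on $U$, the sum is $H(\theta|V)[0]=0$. The subspace generated by $x$ violates the condition exactly when the last nonzero vector $v$ among $x,\theta x,\theta^2x,\dots$ lies in $\Gamma(\widetilde E)$.

Fix such a vector $v$. Put $k=\dim\ker(\theta|V)$ and $Q_j=\{x\mid\theta^jx=v\}$. The kernel of $\theta$ on $V/U$ has dimension $k$ if $x\in\im\theta$, and $k-1$ otherwise. Hence $v$ contributes
\[
(q;q)_{k-1}\sum_{j\ge0}\big(|Q_j|-q^k|Q_j\cap\im\theta|\big)
=(q;q)_{k-1}\sum_{j\ge0}\big(|Q_j|-|Q_{j+1}|\big)=(q;q)_{k-1}
\]
to $-\Omega$. A section of $\widetilde E$ that vanishes at $1$ is zero, so these $v$ are exactly the nonzero sections killed by $\theta$. The claim follows from Theorem~\ref{thm:mellit} and \eqref{eq:evals}.
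\end{proof}

Next we add $\Delta'_{e_\beta}$. The section $v$ vanishes nowhere, so $\bar E=E/\cO v$ is a bundle, and $\theta$ is a map $\bar E\to E$. Assume $q\ge|\beta|+2$, and choose distinct points $p_1,\dots,p_{\ell(\beta)}\in\F\setminus\{0,1\}$.

\begin{definition}
Let $\Mod_\beta$ be the set of bundles $E'\supseteq\bar E$ obtained by choosing a $\beta_l$-dimensional subspace of each fiber $\bar E_{p_l}$, and allowing a simple pole at $p_l$ with residue in that subspace. Put $c_\beta=\prod_lq^{\binom{\beta_l+1}2}$.
\end{definition}

The map $\theta$ extends to $E'$ exactly when it kills the chosen subspaces. By \eqref{eq:Hevals}, the product $\prod_l\langle H(\theta_{p_l}),s_{(n-\beta_l,1^{\beta_l})}\rangle$ is therefore $c_\beta$ times the number of $E'$ to which $\theta$ extends. Write $\pi\colon E\to E'$ for the natural map, and identify a map $\theta\colon E'\to E$ with the endomorphism $\theta\pi$. Equations \eqref{eq:mac} and \eqref{eq:evals} now give
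\begin{equation}\label{eq:first}
\Delta'_{e_\beta}\Xi(\omega r_D)=\sum_{(E,v)}\frac{t^{-\deg E}\,c_\beta}{|\Aut(E,v)|}\sum_{E'\in\Mod_\beta}\ \sum_{\substack{\theta\colon E'\to E\\ \text{nilpotent}}}C(\theta_1)\,\langle H(\theta_\infty),r_D\rangle\,H(\theta_0).
\end{equation}

\section{The elementary expansion of a board}

Let $\theta$ be nilpotent and let $\ell\subseteq\ker\theta$ be a line. For $k\ge1$, define $H_k(\theta,\ell)$ by multiplying each term of $H(\theta)$ by $e_{k-1}(x_{c+1},x_{c+2},\dots)$, where $c$ is the first index with $\ell\subseteq V_c$. Thus $H_1(\theta,\ell)=H(\theta)$.

\begin{lemma}\label{lem:rec}
Let $\bar\theta$ be the map induced on $V/\ell$. Then
\[
H_k(\theta,\ell)=e_k\,H(\bar\theta)+\sum_{\ell'}u\,\eps(\theta\colon\ell'\to\ell)\,H_{k+1}(\bar\theta,\ell'),
\]
where $\ell'$ runs over the lines in $\ker\bar\theta$.
\end{lemma}

\begin{proof}
A stable chain is determined by its image $\bar V_\bullet$ in $V/\ell$, by the index $c$, and by $V_{c-1}$. The last is a stable complement to $\ell$ in the preimage $P$ of $\bar V_{c-1}$.

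Let $K=\ker\bar\theta\cap\bar V_{c-1}$. Stable complements are the hyperplanes of $P$ that contain $\theta P$ but not $\ell$. There are $q^{\dim K}$ of them if $\theta\colon K\to\ell$ is zero, and none otherwise. In both cases their number is $1+\sum_{\ell'\subseteq K}u\,\eps(\theta\colon\ell'\to\ell)$. Now sum over $c$, using
\[
\sum_{c>c'}x_c\,e_{k-1}(x_{c+1},x_{c+2},\dots)=e_k(x_{c'+1},x_{c'+2},\dots).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:board}
For every board, $\E_{\theta\in\fa}[\eps_J(\theta)H(\theta)]$ is $e$-positive.
\end{proposition}

For $S=W$ these averages are essentially vertical strip LLT polynomials (compare Gagnon \cite{Ga}), and the statement is the theorem of \cite{DA}. We will need flags in arbitrary relative position.

\begin{proof}
We show by induction on $n$ that $\E[\eps_J(\theta)H_k(\theta,W_1)]$ is $e$-positive for all $k$. For $n=1$ it equals $e_k$.

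Take a common basis, and let $p$ be the first index with $b_1\in S_p$. Write $\theta$ as a pair $(\bar\theta,\lambda)$, where $\bar\theta$ acts on $V/W_1$ and $\lambda(x)$ is the $b_1$-coordinate of $\theta x$. The two parts are independent. Let $o$ be the last index with $g_o<p$. Then $\lambda(b_a)=0$ for $a\le o$, and the other values $\lambda(b_a)$ are independent and uniform.

A mark $a$ with $g_a=p$ must be $a=o+1$, and it contributes $\eps(\lambda(b_{o+1}))$. Call it \emph{special}. The quotient flags $\bar S$ and $\bar W$, the numbers $\bar g_a=g_a-\chi(g_a\ge p)$ for $a\geq 2$, and the set $\bar J$ of other marks form a board. The map $\bar\theta$ is uniform in its space of matrices.

Apply Lemma~\ref{lem:rec} and average over $\lambda$, using \eqref{eq:eps}. The first term vanishes if there is a special mark, and is $e$-positive by induction otherwise. In the sum, write $\ell'=\langle y\rangle$ with $y=b_a+\sum_{2\le l<a}x_lb_l$. The factors involving $\lambda$ average to $\chi(a=o+1)$ if there is a special mark, and to $u\,\chi(a\le o)$ otherwise. So it remains to treat, for fixed $a$,
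\begin{equation}\label{eq:sumy}
\sum_y\E\big[\eps_{\bar J}(\bar\theta)\,\chi(\bar\theta y=0)\,H_{k+1}(\bar\theta,\langle y\rangle)\big].
\end{equation}

The event $\bar\theta y=0$ has probability $q^{-\bar g_a}$. On this event a mark at $a$ contributes $1$. Conditioned on it, $\bar\theta$ is uniform for a new board, obtained by deleting $b_a$ and placing $y$ first, with bound $0$ and no mark.

We now use Lemma~\ref{lem:insert}. The discrete data of the new board do not depend on the $\bar g_a$ coordinates $x_l$ with $b_l\in\bar S_{\bar g_a}$. Summing over these coordinates cancels $q^{-\bar g_a}$. The data depend on the other coordinates only through the set $L$ of those that are nonzero, and each set $L$ occurs $u^{|L|}$ times. So \eqref{eq:sumy} is $e$-positive by induction.
\end{proof}

\section{Pivots and descents}

In this section we expand the product $C(\theta_1)\langle H(\theta_\infty),r_D\rangle$ in \eqref{eq:first}, and then reduce each term to boards.

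\subsection{Expanding the weight \texorpdfstring{$C$}{C}}

Let $\theta$ be nilpotent, let $T_{i-1}\subset T_i$ be subspaces of dimensions $i-1$ and $i$, and let $Z_0\subseteq Z_1\subseteq\cdots$ be a chain of subspaces. For $1\le j<i$, put
\begin{equation}\label{eq:phi}
\varphi_i(j)=\E_{y\in T_i\setminus T_{i-1}}\big[q^{i-j}\chi(\theta y\in Z_{j-1})-q^{i-1-j}\chi(\theta y\in Z_j)\big].
\end{equation}

\begin{lemma}\label{lem:pivot}
Let $A'\subset A$ be stable subspaces of dimensions $k'<k$. Suppose that each stable flag $A'=T_{k'}\subset\dots\subset T_k=A$ comes with a chain $0=Z_0\subseteq\dots\subseteq Z_{k-1}$ such that:
\begin{enumerate}
\item $\dim Z_j/Z_{j-1}\le1$, and $Z_0,\dots,Z_{k'}$ do not depend on the flag;
\item for $k'\le i<k$, the space $Z_i$ depends only on $T_{k'},\dots,T_i$, and $\theta A\cap T_i\subseteq Z_i\subseteq T_i$.
\end{enumerate}
If $\theta$ has kernels of dimensions $\kappa'$ on $A'$ and $\kappa$ on $A$, then
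\[
\sum_T\ \sum_{\substack{j_{k'+1}<\dots<j_k\\1\le j_i<i}}\ \prod_{i=k'+1}^k\varphi_i(j_i)=(-1)^{k-k'}(q^{\kappa'};q)_{\kappa-\kappa'}.
\]
\end{lemma}

\begin{proof}
Fix a stable flag up to $T_{i-1}\ne A$. For $0\le j<i$, let $P_j$ be the sum of $\varphi_i(j_i)\cdots\varphi_k(j_k)$ over its stable continuations and over $j<j_i<\dots<j_k$. Let $K_j$ be the image of $A\cap\theta^{-1}Z_j$ in $A/T_{i-1}$, and put
\[
a_j=\dim(T_{i-1}\cap\theta^{-1}Z_j)-j,\qquad b_j=\dim K_j .
\]
We claim that $P_j=(-1)^{k-i+1}(q^{a_j};q)_{b_j}$. The lemma is the case $i=k'+1$, $j=0$. We use downward induction on $i$, and then on $j$.

For $j=i-1$ the sum is empty. By (2) we have $a_j=0$, and $b_j>0$ because $\theta$ is nilpotent on $A/T_{i-1}$. So the right side vanishes too.

Now let $1\le j<i$. Write $(a,b)=(a_j,b_j)$ and $(a',b')=(a_{j-1},b_{j-1})$. Directly from \eqref{eq:phi},
\[
\varphi_i(j)=q^{a'}\chi(T_i/T_{i-1}\subseteq K_{j-1})-q^{a}\chi(T_i/T_{i-1}\subseteq K_j).
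\]
We have $K_{j-1}\subseteq K_j$. If $b=0$, then $b'=0$ and $P_{j-1}=P_j$, as required.

Suppose $b>0$. Each line in $K_j$ gives a stable $T_i$, for which the pair $(a,b)$ becomes $(a+1,b-1)$. By induction, or trivially if $i=k$,
\[
P_{j-1}-P_j=(-1)^{k-i}\big(q^{a'}[b']_q-q^a[b]_q\big)(q^{a+1};q)_{b-1}.
\]
So we must check that
\[
(q^{a'};q)_{b'}-(q^a;q)_b=\big(q^a[b]_q-q^{a'}[b']_q\big)(q^{a+1};q)_{b-1}.
\]
By (1), the pair $(a',b')$ is $(a+1,b)$, $(a+1,b-1)$ or $(a,b)$. In these cases both sides equal $(q^{a+1};q)_{b-1}$ times $q^a-q^{a+b}$, $q^a$ and $0$, respectively.
\end{proof}

\subsection{Pivot words}

Fix $(E,v)$, a bundle $E'\in\Mod_\beta$, and a complete flag $\Phi$ in $E_\infty$. Give $E'$ the flag $\pi\Phi$, which has one repeated step. Let
\[
\sigma_1>\dots>\sigma_n\qquad\text{and}\qquad\tau_2>\dots>\tau_n
\]
be the heights of the summands of $E$ and of $E'$. Let $d_i$ and $a_i$ be the degree and position of summand $i$ of $E'$. We put $d_1=\infty$, and let $a_1$ be the first $a$ with $v_\infty\in\Phi_a$. Then $(a_1,\dots,a_n)$ is a permutation. Set $g_1=0$ and, for $i\ge2$,
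\[
g_i=\#\{j\mid\sigma_j>\tau_i\},\qquad g_i^+=\#\{j\mid\sigma_j>\tau_i+n\}.
\]

Each of the fibers $E_0$ and $E_1$ has two complete flags. The space $S_j$ is spanned by the first $j$ summands of $E$. The space $T_i$ is the preimage of the summands $2,\dots,i$ of $E'$, so $T_1=\langle v\rangle$. Let $\fM$ be the vector space of strict maps $E'\to E$. The characteristic polynomial of an endomorphism of $E$ is constant on $\mathbb P^1$. Hence $\fM$ consists exactly of the nilpotent $\theta$ for which $\Phi$ is stable. By Section~\ref{sub:bundles},
\begin{equation}\label{eq:tri}
\theta T_i\subseteq S_{g_i}\subseteq T_{i-1}\qquad(\theta\in\fM).
\end{equation}

We say that $i$ and $i+1$ are \emph{linked} if $d_i=d_{i+1}$ and $a_{i+1}=a_i+1$. In that case
\begin{equation}\label{eq:linked}
g_{i+1}-g_i\le1\qquad\text{and}\qquad S_{g_{i+1}}\cap T_{i-1}=S_{g_i}.
\end{equation}
Indeed, $\tau_{i+1}=\tau_i-1$, so $g$ increases only if $E$ has a summand of height $\tau_i$. The entry of $\pi$ between the two summands of this height is a constant. It is nonzero because $\pi_\infty$ is an isomorphism on $\Phi_{a_i}/\Phi_{a_i-1}$.

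For $i\ge2$, let $i_0\le i$ be the least index such that $i_0,i_0+1,\dots,i$ are successively linked. Put
\[
\zeta_i(j)=\min\big(j,\ g_{\max(j+1,\,i_0)}\big)\qquad(0\le j<i).
\]
By \eqref{eq:tri} and \eqref{eq:linked}, this function rises from $0$ to $g_i$ in steps of $0$ or $1$.

\begin{definition}
A \emph{pivot word} is a word $\bj=(j_2,\dots,j_n)$ with $1\le j_i<i$. Its \emph{weight} at $\theta\in\fM$ is
\[
\wt(\bj,\theta_1)=\prod_{i=2}^n\varphi_i(j_i),
\]
where $\varphi_i$ is computed in the fiber $E_1$ with $Z_j=S_{\zeta_i(j)}$. Its \emph{descent set} $\Des(\bj)$ is defined as follows. If $a=a_i$ and $a+1=a_{i'}$, then $a\in\Des(\bj)$ when $d_i<d_{i'}$, or when $d_i=d_{i'}$ and $j_i\ge j_{i'}$.
\end{definition}

Both the weight and the descent set depend on $\Phi$.

\begin{proposition}\label{prop:des}
For every nilpotent $\theta\colon E'\to E$ we have
\[
C(\theta_1)\,\langle H(\theta_\infty),r_D\rangle=\sum_{\Phi}\ \sum_{\Des(\bj)=D}\wt(\bj,\theta_1),
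\]
where $\Phi$ runs over the stable complete flags in $E_\infty$.
\end{proposition}

\begin{proof}
By inclusion-exclusion, it is enough to prove the sum of these identities over $D\subseteq\Sigma(\alpha)$. The number $\langle H(\theta_\infty),h_\alpha\rangle$ counts stable flags $\Psi$ of type $\alpha$. So we fix $\Psi$, and show that $C(\theta_1)$ is the total weight of the pairs $(\Phi,\bj)$ in which $\Phi$ refines $\Psi$ and $\Des(\bj)\subseteq\Sigma(\alpha)$.

Split $E$ and $E'$ compatibly with $\Psi$. A summand of degree $d$ that enters at step $c$ of $\Psi$ has \emph{level} $h=(d,c)$. We order levels by $d$ and then by $-c$. Neither $\pi$ nor $\theta$ lowers the level. So the fiber $E_1$ has filtrations $S_{\ge h}$ and $T_{\ge h}$, coming from $E$ and $E'$, with
\[
\theta T_{\ge h}\subseteq S_{\ge h}\subseteq T_{\ge h}.
\]
The summands of one level are isomorphic. Hence the fibers of the level $h$ subquotient of $E$ are all identified, up to a scalar, with one space $U_h$. Likewise $E'$ gives a space $U'_h$, and $\pi$ and $\theta$ induce constant maps between $U_h$ and $U'_h$.

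The block $B=\Psi_c/\Psi_{c-1}$ has two filtrations $B_d\subseteq B'_d$. They come from the summands of degree at least $d$ in $E$ and in $E'$, and their subquotients are $U_{(d,c)}$ and $U'_{(d,c)}$. The condition $\Des(\bj)\subseteq\Sigma(\alpha)$ says two things:
\begin{itemize}
\item in each block, $\Phi$ refines $B'_\bullet$;
\item the $j_i$ increase strictly along the indices $i$ of each level.
\end{itemize}
A flag $\Phi$ with the first property amounts to a complete flag in each $U'_h$. Equivalently, it amounts to a complete flag $T$ in $E_1$ that refines $(T_{\ge h})$. Moreover $\Phi$ is stable if and only if $T$ is. The numbers $d_i$ and $a_i$ are the same for all these flags, and consecutive indices of one level are linked.

The flag $S$ refines $(S_{\ge h})$ by the images in $U_{(d,c)}$ of the spaces $\Phi_a\cap B_d$. Let $i$ have level $h=(d,c)$, and let $T_{i-1}$ correspond to $Q\subseteq U'_h$. The image of $\Phi_{a_i-1}\cap B_d$ in $U_h$ is $\pi^{-1}Q$. Therefore
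\[
S_{g_i}=S_{\ge h}\cap T_{i-1}.
\]
Since $B_d\subseteq B'_d$ in every block and degree, the steps $S_1,\dots,S_{g_i}$ depend only on $T_1,\dots,T_{i-1}$.

Thus, once the flags at the higher levels are fixed, Lemma~\ref{lem:pivot} applies to $A'=T_{>h}$ and $A=T_{\ge h}$. Its value does not depend on those flags. We apply it to each level, starting from the lowest. As $\theta$ kills $T_1$, the product of the values is $(-1)^{n-1}(q;q)_{\dim\ker\theta_1-1}=C(\theta_1)$.
\end{proof}

\subsection{From pivot words to boards}

\begin{proposition}\label{prop:local}
For every pivot word $\bj$, the symmetric function
\[
Y(\bj)=u^{1-n}\,\E_{\theta\in\fM}\big[\wt(\bj,\theta_1)\,H(\theta_0)\big]
\]
is $e$-positive. Its discrete data are $\bj$, the heights, and the relative position of $S$ and $T$ in $E_0$. It vanishes if $j_i\le g_i^+$ for some $i$.
\end{proposition}

\begin{proof}
\textbf{Step 1: moving the weight to $0$.} The weight only uses $\theta_1$ as a map $E'_1\to E_1$, together with the filtrations by height. So we can use splittings of $E$ and $E'$ to regard $\theta_1$ as a map between the fibers at $0$. From now on we work in $V=E_0$.

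Put $y_1=v$, and choose $y_i\in T_i\setminus T_{i-1}$ independently and uniformly, as in \eqref{eq:phi}. An entry of $\theta$ is zero, constant, or has independent values at $0$ and $1$, according as $\sigma_j-\tau_i$ is at most $0$, between $1$ and $n$, or larger than $n$. Hence, given the $y_i$, the vectors $\theta_0y_i\in S_{g_i}$ and $(\theta_1-\theta_0)y_i\in S_{g_i^+}$ are independent and uniform.

We have $g_i^+\le g_{i_0}$, since $\tau_{i_0}<\tau_i+n$. If $j_i\le g_i^+$, the bracket in \eqref{eq:phi} involves $S_{j_i-1}\subset S_{j_i}\subseteq S_{g_i^+}$, and it averages to zero. If $j_i>g_i^+$, both of its subspaces contain $S_{g_i^+}$. So $Y(\bj)=0$ unless $j_i>g_i^+$ for all $i$, and in that case we may replace $\theta_1$ by $\theta_0$. We assume this and write $\theta$ for $\theta_0$.

\textbf{Step 2: the board.} Put $\hat g_1=0$ and $\hat g_i=\zeta_i(j_i)$. Mark $i$ if $\zeta_i(j_i-1)<\hat g_i$. The bracket in \eqref{eq:phi} equals
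\[
u\,q^{i-1-j_i}\,\chi(\theta y_i\in S_{\hat g_i}),
\]
multiplied by $\eps(\xi_i)$ if $i$ is marked. Here $\xi_i$ is the class of $\theta y_i$ in $S_{\hat g_i}/S_{\hat g_i-1}$. Set
\[
\fa=\{\theta\mid\theta y_i\in S_{\hat g_i}\text{ for all }i\},\qquad c_i=(i-1-j_i)-(g_i-\hat g_i).
\]
Then
\begin{equation}\label{eq:Y}
Y(\bj)=q^{c_2+\dots+c_n}\ \E_{y}\,\E_{\theta\in\fa}\Big[H(\theta)\prod_{i\text{ marked}}\eps(\xi_i)\Big].
\end{equation}

Suppose that $i'<i$ are both marked and $\hat g_{i'}=\hat g_i$. Replacing $y_i$ by $y_i+xy_{i'}$ preserves $\fa$ and the distribution of $y$. The average of $\eps(\xi_i+x\xi_{i'})$ over $x$ is zero unless $\xi_{i'}=0$. So we may erase the mark on $i'$ without changing \eqref{eq:Y}. We do this until the marked indices have distinct values $\hat g_i$.

Sort the indices by increasing $\hat g_i$. Among equal values, put the marked index first and keep the others in their natural order. Let $W$ be the flag of the sorted basis. By \eqref{eq:tri}, each $S_m$ lies in the span of the $y_i$ with $g_i<m$, and these have $\hat g_i<m$. So $S$, $W$, $\hat g$ and the marks form a board. By Proposition~\ref{prop:board}, the inner average in \eqref{eq:Y} is $e$-positive, and it depends on $y$ only through the relative position of $S$ and $W$.

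\textbf{Step 3: the powers of $q$.} It remains to show that $q^{c_2+\dots+c_n}$ times the probability of each relative position is positive. Let $W^{(i)}$ be the flag obtained by sorting only $y_1,\dots,y_i$. Then $W^{(1)}=T$ and $W^{(n)}=W$. The flag $W^{(i-1)}$ does not depend on $y_i$, and $W^{(i)}$ is obtained from it by inserting $y_i$ at some place $p\le i$. By Lemma~\ref{lem:insert}, the new relative position is decided by which of $\delta_i$ uniform coordinates vanish, where
\[
\delta_i=\dim T_{i-1}\big/\big(W^{(i-1)}_{p-1}+S_{g_i}\big).
\]
Each outcome has probability $q^{-\delta_i}$ times a power of $u$. So it suffices to prove that $\delta_i\le c_i$.

If $j_i\le g_{i_0}$, then $\hat g_i=j_i$, and $c_i=i-1-g_i\ge\delta_i$.

Otherwise put $l=\max(j_i,i_0-1)$. Then $\hat g_i=g_{l+1}$, and $g_l<g_{l+1}$ if $i$ is marked. So the indices $1,\dots,l$ are sorted before $i$, and $T_l\subseteq W^{(i-1)}_{p-1}$. Repeated use of \eqref{eq:linked} gives $T_l\cap S_{g_i}=S_{\hat g_i}$. Therefore $\delta_i\le i-1-(l+g_i-\hat g_i)\le c_i$.
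\end{proof}

\section{Monomial Delta operators}\label{sec:hecke}

We now split the sum over $\Mod_\beta$ according to the monomials of $e_\beta$. Lemma~\ref{lem:cells} is the method of folded galleries \cite{De,PRS}, and Lemma~\ref{lem:equi} is the usual computation of Hecke operators on Eisenstein series. We include proofs because we need to control the powers of $q$.

Fix $(E,v,\Phi)$. The section $v$ lies in the summands of degree $0$. Among those in which it has a nonzero component, we may replace the one of largest position by $\cO v$. So $E=\cO v\oplus\bar E$, compatibly with $\Phi$. The isomorphism class of the triple is given by a degree for each position, together with the position of $v$. Moreover
\begin{equation}\label{eq:aut}
|\Aut(E,v,\Phi)|=u^{n-1}|\cU|,\qquad\text{where }\ \cU=1+\{\text{strict maps }\bar E\to E\}.
\end{equation}

Let $R=\F[z]$ and $K=\F((z^{-1}))$, and let $N\subseteq\GL_{n-1}$ be the upper unitriangular group. For $x\in\mathbb R^{n-1}$ with no two entries differing by an integer, consider the Iwahori subgroup
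\[
I_x=\{g\in\GL_{n-1}(K)\mid\deg g_{ij}\le x_i-x_j,\ \deg g_{ii}=0\}.
\]
Let $\rho_1>\dots>\rho_{n-1}$ be the heights of the summands of $\bar E$. Then $I=I_{\rho/n}$ is the group of flag-preserving automorphisms of $\bar E$ on the formal neighborhood of $\infty$. Let $\Gamma$ be the group of $g\in\GL_{n-1}(R)$ with $g(0)$ upper triangular. The Birkhoff decomposition states that $\GL_{n-1}(K)$ is the disjoint union of the double cosets $\Gamma wI$, where $w$ runs over the monomial matrices whose nonzero entries are powers of $z$.

A bundle $E'\in\Mod_\beta$ restricts on the affine line to $h^{-1}R^{n-1}$. We can take $h$ upper triangular over $R$ with monic diagonal, and it is then unique up to $N(R)$ on the left. The \emph{type} of $E'$ is the $w$ with $h\in\Gamma wI$. It is the isomorphism class of $E'$ with its flag at $\infty$ and with the flag $\pi S$ at $0$. So the type determines the heights $\tau_i$ and the relative position of $S$ and $T$ in $E_0$. In particular it determines $|\fM|$, $\Des(\bj)$ and $Y(\bj)$, which we now write as $|\fM_w|$, $\Des_w(\bj)$ and $Y_w(\bj)$.

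Let $N_-\subseteq N(K)$ be the compact subgroup whose entries above the diagonal have negative degree. Then $N(K)=N(R)N_-$. Also $N_-\subseteq I$, since $\rho$ is decreasing. For $b\in\N^{n-1}$, let $z^b$ be the diagonal matrix with entries $z^{b_i}$. The invariant probability measure on $N(R)\backslash N(K)$ gives a probability measure $\Pr_b$ on the finite set
\[
\mathcal X_b=N(R)\backslash N(K)z^bI/I .
\]
Each point of $\mathcal X_b$ has a type. We write $\Pr_b(w)$ for the probability of type $w$.

\begin{lemma}\label{lem:cells}
The set $\mathcal X_b$ is a disjoint union of cells, each of constant type and of probability $u^aq^{-e}$ for some $a,e\in\N$. The list of cells, with their types and exponents, does not depend on $\F$.
\end{lemma}

\begin{proof}
We have $z^bIz^{-b}=I_x$ for $x=\rho/n+b$. Perturb $x$, and move it along a ray on which $x_i-x_j$ increases for all $i<j$, crossing one wall $x_i-x_j\in\mathbb Z$ at a time. Each crossing enlarges $N(K)\cap I_x$ by one root subgroup of order $q$. Eventually this group contains $N_-$.

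Read backwards, the walk gives monomial matrices $w_0,\dots,w_m=z^b$ with $w_l=w_{l-1}s_l$, where the $s_l$ are simple reflections for $I$. The groups $N_l=N(K)\cap w_lIw_l^{-1}$ decrease with index $q$, and $N_0\supseteq N_-$. If $\nu$ is uniform in $N_0$, then $\nu z^bI$ has law $\Pr_b$. The sequence of types of $\nu w_0I,\dots,\nu w_mI$ depends only on this point of $\mathcal X_b$. We define the cells by fixing this sequence.

The first type is $w_0$. Given $\nu N_{l-1}$, the coset $\nu w_lI$ is uniform among the $q$ cosets that are $s_l$-adjacent to $\nu w_{l-1}I$. If the latter has type $w$, we may move it to $wI$ by an element of $\Gamma$.

The coset $wI$ and its $q$ neighbors form a projective line. Two opposite root subgroups $1+\F z^kE_{ij}$ and $1+\F z^{-k}E_{ji}$ act on this line. One fixes $wI$, the other fixes $ws_lI$, and each is transitive on the remaining points. Exactly one of them lies in $\Gamma$, and which one does not depend on $\F$. So either the next type is $ws_l$ with probability $1$, or it is $ws_l$ or $w$ with probabilities $1/q$ and $u/q$.
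\end{proof}

\begin{lemma}\label{lem:equi}
Let $\mathcal H$ be a nonempty set of upper triangular matrices over $R$ with a fixed monic diagonal $f$ of degrees $b$. Suppose that $\mathcal H$ is stable under left and right multiplication by $N(R)$. Then the uniform measure on $N(R)\backslash\mathcal H$ maps to $\Pr_b$.
\end{lemma}

\begin{proof}
Let $\psi$ be a locally constant function on $N(R)\backslash N(K)f$. The function $\nu\mapsto\E_h\,\psi(h\nu)$ is left invariant under $N(R)$. Its average over $N(R)\backslash N(K)$ does not change when $\psi$ is translated on the right by $N(K)$. Since $N(K)$ acts transitively, this average is the mean of $\psi$.

If $\psi$ comes from $\mathcal X_b$, we can take $\nu$ in $N_-\subseteq I$, and the average is $\E_h\,\psi(h)$. Finally, $fI=z^bI$.
\end{proof}

For a symmetric function $F$, let $F_b$ be the coefficient of $x_1^{b_1}\cdots x_{n-1}^{b_{n-1}}$ in $F$.

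\begin{proposition}\label{prop:hecke}
The numbers
\[
\Lambda_b(w)=q^{\sum_iib_i}\,{\Pr}_b(w)\,\frac{|\fM_w|}{|\cU|}
\]
are positive, and
\[
c_\beta\,\frac{|\fM_w|}{|\cU|}\,\#\{E'\in\Mod_\beta\text{ of type }w\}=\sum_{b\in\N^{n-1}}(e_\beta)_b\,\Lambda_b(w).
\]
\end{proposition}

\begin{proof}
Group the bundles $E'\in\Mod_\beta$ by the diagonal $f$ of $h$. This amounts to fixing a Schubert cell for each chosen subspace, indexed by the set $J_l=\{i\mid f_i(p_l)=0\}$ of size $\beta_l$. That cell has $q^{\sum_{i\in J_l}i-\binom{\beta_l+1}2}$ points. So $c_\beta$ times the size of the group is $q^{\sum ib_i}$, where $b_i=\deg f_i$. There are $(e_\beta)_b$ groups with degrees $b$. Each is defined by $f$ and by the isomorphism class of the cokernel of $h$, so Lemma~\ref{lem:equi} applies to it. This proves the identity.

By Lemma~\ref{lem:cells}, each cell contributes a term $u^aq^{e'}$ to $\Lambda_b(w)$, with $e'\in\mathbb Z$ independent of $\F$. We show that this term is an integer for large $q$. Since $u$ is prime to $q$, this forces $e'\ge0$.

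Take $\beta=(1^{|b|})$ and one group with degrees $b$. It has $q^{\sum ib_i-|b|}$ elements. The group $\cU$ acts on $\bar E$ through $N(R)\cap I$, so it permutes the bundles $E'$ that lie over a given cell. The term of that cell is therefore the sum, over the orbits, of
\[
q^{|b|}\,|\fM_w|\,/\,|\operatorname{Stab}_{\cU}E'| .
\]
Each of these numbers is a power of the characteristic of $\F$. So we only need to show that it is at least $1$.

The quotient $E'/\bar E$ is a sum of $|b|$ lines supported at distinct points. A unipotent automorphism that preserves $E'$ acts trivially on it. So the stabilizer consists of the elements $1+\xi\in\cU$ for which the $\bar E$-component of $\xi$ extends to $E'$. These $\xi$ form a vector space. Its subspace $\fM$ is defined by asking that the $\cO v$-component extends too, which is $|b|$ linear conditions. Hence $|\operatorname{Stab}_{\cU}E'|\le q^{|b|}|\fM_w|$.
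\end{proof}

The proof also shows that every type with $\Pr_b(w)>0$ occurs in $\Mod_{(1^{|b|})}$. So $|\fM_w|$ and $Y_w$ are defined wherever we use them.

\section{The expansion}

We can now put the pieces together.

\begin{theorem}\label{thm:expansion}
For every symmetric function $F$ with rational coefficients and every $D\subseteq\{1,\dots,n-1\}$,
\[
\Delta'_F\,\Xi(\omega r_D)=\sum_{b\in\N^{n-1}}F_b\sum_{(E,v,\Phi)}t^{-\deg E}\sum_w\Lambda_b(w)\sum_{\Des_w(\bj)=D}Y_w(\bj).
\]
This is an identity in the indeterminates $q=1+u$ and $t$, with finitely many nonzero terms.
\end{theorem}

\begin{proof}
By linearity we may take $F=e_\beta$. Let $q\ge|\beta|+2$ be a prime power. Substitute Proposition~\ref{prop:des} into \eqref{eq:first}, and sum over $\Phi$ before $\theta$. Each triple $(E,v,\Phi)$ then has weight $t^{-\deg E}/(u^{n-1}|\cU|)$, by \eqref{eq:aut}. For $E'$ of type $w$, the sum over $\theta$ is $u^{n-1}|\fM_w|\,Y_w(\bj)$. Proposition~\ref{prop:hecke} now gives the identity at this value of $q$. The coefficient of each power of $t$ is a rational function of $q$ on both sides, so the identity holds in general.

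For finiteness, list the degrees of the summands of $E$ in decreasing order. The first is $0$. Suppose that they drop by at least $|\beta|+2$ between places $i-1$ and $i$. Since $E'\subseteq\bar E\otimes\cO(|\beta|)$, the degree $d_i$ exceeds the $i$-th degree of $E$ by at most $|\beta|$. Hence $\sigma_{i-1}>\tau_i+n$, so $g_i^+\ge i-1\ge j_i$. By Proposition~\ref{prop:local}, all the $Y_w(\bj)$ vanish. Only finitely many $E$ have no such drop.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $G$ is a sum of terms $\omega r_D$, and $F_b\in\N$. So the statement for $\Delta'_F$ follows from Theorem~\ref{thm:expansion} and Propositions~\ref{prop:local} and~\ref{prop:hecke}. Finally, $\Delta_F=\Delta'_{F[1+X]}$, and $F[1+X]$ is monomial positive.
\end{proof}

\begin{example}
Take $n=3$, $F=1$ and $D=\{2\}$, so that $\omega r_D=s_{21}$. Here $E'=\bar E$ and $\Lambda_0=1$. We record a triple by listing the degrees by position, writing $v$ for the summand $\cO v$. There are five nonzero terms.
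\[
\begin{array}{c|c|c}
(E,v,\Phi)&(j_2,j_3)&t^{-\deg E}\,Y(\bj)\\\hline
(v,0,0)&(1,1)&e_{21}+ue_3\\
(0,0,v)&(1,2)&(1+u)(e_{21}+ue_3)\\
(v,-1,0)&(1,2)&t\,e_3\\
(0,-1,v)&(1,2)&t\,(e_{21}+ue_3)\\
(-1,-1,v)&(1,2)&t^2e_3
\end{array}
\]
Their sum is $(1+q+t)e_{21}+(q^2+qt+t^2-1)e_3$. This is the known value of $\Xi s_{21}=\Delta'_{e_1}e_3$.
\end{example}

\section{Special cases}

\subsection{\texorpdfstring{$\gamma$}{gamma}-Parking functions}

\begin{proof}[Proof of Corollary~\ref{cor:tstat}]
By Theorem~\ref{thm:main}, the coefficient of $u^ke_\eta$ in $\Delta_{m_\gamma}\Xi e_\lambda$ is a polynomial $P(t)\in\N[t]$. By \eqref{eq:IR}, $P(1)$ is the number of pairs $(p,A)$ such that $\#A=k$ and $\eta(p)$ rearranges to $\eta$. Match these pairs with the monomials of $P$, counted with multiplicity, and let $\mathsf{tstat}$ be the exponent of $t$.
\end{proof}

This proves that the statistic exists, as conjectured. It does not single out a natural one.

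\subsection{Delta operators on \texorpdfstring{$e_n$}{en}}

Since $\Xi e_n=e_n$, the functions $\Delta_{m_\gamma}e_n$ and $\Delta'_{m_\gamma}e_n$ have $e$-coefficients in $\N[u,t]$. The same follows for $\Delta_{s_\nu}e_n$, and for any product of operators $\Delta_{h_a}$, $\Delta_{e_b}$ and $\nabla$ applied to $e_n$.

\subsection{Theta operators}

For $G'$ of positive degree we have $M\Delta_{Fe_1}\Theta_G\,\Pi (G')^*=\Delta_F\Xi(GG')$. So this expression has $e$-coefficients in $\N[u,t]$ when $F$ is monomial positive and $G,G'$ are ribbon positive. The choice $G'=e_1$ covers $\Delta_{Fe_1}\Theta_{e_\lambda h_\mu}e_1$.

\subsection{The super nabla operator}

The operator of \cite{BHIR} gives
\[
\nabla_*e_n=\sum_{\mu\vdash n}\frac{MB_\mu\Pi_\mu}{w_\mu}\,\Ht_\mu[X]\,\Ht_\mu[Y].
\]
Pairing with $r_D$ extracts the coefficient of the fundamental quasisymmetric function $Q_D$. So $\Delta_F\nabla_*e_n$ has coefficients in $\N[u,t]$ in the basis $e_\eta[X]\,Q_D[Y]$, for every monomial positive $F$.

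\section{Concluding remarks}\label{sec:end}

In the language of the last subsection, the rest of Conjecture~\ref{conj} asks to pass from the functions $Q_D[Y]$ to Schur functions. For $F=1$, we can do this when $q$ is a prime power, and for a larger class of $G$.

\begin{proposition}
Let $q$ be a prime power, and let $G$ be monomial positive of degree $n\ge1$. Then the coefficient of every $t^de_\eta$ in $\Xi G$ is nonnegative.
\end{proposition}

\begin{proof}
By \eqref{eq:mac}, we must show that $\nabla_*e_n$ has nonnegative coefficients in the basis $t^de_\eta[X]e_\lambda[Y]$. Use Proposition~\ref{prop:section} with the points $0$ and $\infty$. Lemma~\ref{lem:pivot}, with $A'=\langle v\rangle$, $A=E_1$ and $Z_j=T_j$, gives
\[
C(\theta_1)=\sum_T\prod_{i=2}^nu\,\eps(\theta\colon T_i/T_{i-1}\to T_{i-1}/T_{i-2}).
\]
For fixed $(E,v,T)$, the maps $\theta$ form a vector space. Defining heights by the flag $T$ at $1$, we see that they are strictly triangular for fixed complete flags in $E_0$ and $E_\infty$.

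Call a function on an $\F$-vector space \emph{good} if it is a nonnegative combination of additive characters. The composite of $\eps$ with a linear form is good. Goodness is preserved by products, and by extension by zero from a subspace. Now iterate Lemma~\ref{lem:rec}, expanding each term $H(\bar\theta)$ along the first line of the induced flag. This shows that the $e$-coefficients of $H(\theta_0)$ and $H(\theta_\infty)$ are good. The sum of a good function over a vector space is nonnegative.
\end{proof}

This statement does not extend to positivity in $u$, since $\Xi m_2=e_{11}+(u+t-1)e_2$. So a proof of the remaining cases of Conjecture~\ref{conj} has to use the Schur positivity of $G$. It would also be interesting to find a bijection between the terms of Theorem~\ref{thm:expansion} and the pairs $(p,A)$, as this would make $\mathsf{tstat}$ explicit.

\end{document}
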